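\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}

\def\dd{\mathrm{d}}
\def\ii{\mathrm{i}}
\def\tr{\mathrm{tr}\,}
\def\Mat{\mathrm{Mat}}
\def\bC{\mathbb{C}}
\def\bR{\mathbb{R}}
\def\bT{\mathbb{T}}
\def\bW{\mathbb{W}}
\def\bZ{\mathbb{Z}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cW{\mathcal{W}}
\def\fM{\mathfrak{M}}
\def\St{S^4_\theta}
\def\vr{\varrho}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\br}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{Non-self-dual Yang-Mills and Maxwell fields\\ on the noncommutative four-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct irreducible solutions of the Yang-Mills equation on the Connes-Landi sphere $\St$ which are neither self-dual nor anti-self-dual. For irrational $\theta$ they exist, with arbitrarily large action, on every finitely generated projective module of rank at least two, including the basic instanton module. They also exist on the trivial module of rank one as soon as $2\theta\notin\bZ$. Thus Maxwell theory on $\St$, which has only flat solutions for $\theta=0$, has infinitely many critical values. The solutions consist of self-dual and anti-self-dual monopole rings, held in equilibrium by the deformation.
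\end{abstract}

\section{Introduction}
The basic instanton on the sphere $\St$ of Connes and Landi \cite{CL01} lives on a bundle associated to the Hopf fibration of Landi and van Suijlekom \cite{LS05}. It solves the Yang-Mills equation because, for (anti-)self-dual curvature, that equation is the Bianchi identity. The action which it minimizes was introduced in \cite{LS07}, and later work has concerned the minima: their families \cite{LPRS08}, the ADHM construction \cite{BL09} and moduli spaces \cite{BLS13}. This leaves the question of which other solutions the Yang-Mills equation has.

On the ordinary sphere, non-self-dual $SU(2)$ solutions were found by Sibner, Sibner and Uhlenbeck \cite{SSU89} for $c_2=0$ and by Sadun and Segert \cite{SS92} for $|c_2|\geq2$; see also \cite{Bor92}. They are invariant under a circle. Such fields do not feel the deformation and can be carried over to $\St$, but in rank one they are all flat.

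In this paper we construct solutions by a mechanism which needs the deformation. The result (Theorem~\ref{main}) is the following. \emph{For irrational $\theta$, the trivial module of rank one and every finitely generated projective module of rank at least two carry irreducible Yang-Mills connections for which $\|F^+\|_2$ and $\|F^-\|_2$ are both arbitrarily large.} For each rank this also holds for all rational $\theta$, with finitely many exceptions modulo $1$. To our knowledge, no non-flat solution was known on the trivial module of rank one, and no irreducible non-minimal solution on the instanton module for irrational $\theta$. The method does not reach the modules of rank one and non-zero charge.

In Sect.~\ref{sect:ym} we recall Yang-Mills theory on $\St$. Fields with a cyclic symmetry of large order $N$ are rewritten as ordinary gauge fields of infinite rank, periodic up to a rotation through $2\pi N\theta$. This is the regular representation of a crossed product, used in the same spirit in \cite{CDS98,BG00}.

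In Sect.~\ref{sect:rings} we start from a sequence of line bundles and join neighbouring ones by hyperbolic monopoles \cite{Ati87} concentrated on circles. On a module of rank one, a line bundle is thus joined to a rotated copy of itself. The force on the circles, whose positions are numbers $w_i\in\bC^*$, is the gradient of
\be
\cW=\sum \frac{\mathsf c_{ii'}}{|1-w_i/w_{i'}|}\,.
\ee
Here $i$ is self-dual, $i'$ is anti-self-dual, and $\mathsf c_{ii'}$ are entries of the Cartan matrix of type $A_\infty$. Gluing monopoles goes back to Taubes \cite{JT80}. Our building blocks are modelled on the constituents of calorons \cite{KvB98,LL98}, which Foscolo and Ross \cite{FR22} glued in the self-dual case. In rank two the pair we use resembles the magnetic bion of \cite{Uns09}. As in the obstructions to gluing instantons to anti-instantons \cite{Yin23,WY26}, a balancing condition has to be met; like \cite{Yin23} we obtain it from the stress-energy tensor. That noncommutativity can create nonlinear $U(1)$ solutions was discovered, for instantons on the Moyal space, by Nekrasov and Schwarz \cite{NS98}.

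Sect.~\ref{sect:linear} contains the estimates, uniform in $N$, for products and for the linearized equation. In Sect.~\ref{sect:sol} we turn nondegenerate critical points of $\cW$ into exact solutions and prove that these are irreducible. The critical points are found in App.~\ref{app:balance}, and regularity is proved in App.~\ref{app:reg}.

\section{Yang-Mills theory on $\St$}\label{sect:ym}
Write $S^4=\bC^2\cup\{\infty\}$, with the round metric of radius one. The torus $\bT^2$ rotates $z_1$ and $z_2$ and fixes the poles $0,\infty$. The algebra $\Omega(\St)$ of \cite{CL01,CD02} is the space of smooth complex forms on $S^4$, with the product
\be\label{prod}
ab=e^{\pi\ii\theta(m_1m_2'-m_2m_1')}\,a\wedge b
\ee
for $a,b$ of degrees $m,m'\in\bZ^2$ under $\bT^2$. The differential, Hodge star, integral and complex conjugation are the classical ones. Tensor fields are multiplied by the same rule. Multiplication by a smooth element is a rapidly convergent sum of ordinary multiplications composed with rotations, so it is bounded on every Sobolev space $H^s(S^4)$.

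A finitely generated projective module $\cE$ is the image of a projection $p\in\Mat_q(C^\infty(\St))$. A unitary connection on it is $A=p\,\dd+\omega$, with $\omega=p\omega p$ a skew-hermitian matrix of one-forms. We put $\br{a,b}=\mathrm{Re}\int\tr(a^*\,{*b})$, where $a^*$ is the conjugate transpose, and write $\|\cdot\|_2$ for the norm. The Yang-Mills action is $\|F_A\|_2^2$, and its critical points are the solutions of $\dd_A^*F_A=0$ \cite{LS07}. We call $A$ \textbf{irreducible} if the only parallel endomorphisms of $\cE$ are the scalars.

The $\bT^2$-average of the matrix trace vanishes on graded commutators. Hence integration by parts and the Weitzenb\"ock and Chern-Weil formul{\ae} hold as usual (cf.\ \cite{LS07,BLS13}). The rank and charge of $\cE$ are
\be
r=\tr p(0),\qquad k=\frac1{8\pi^2}\big(\|F_A^+\|_2^2-\|F_A^-\|_2^2\big).
\ee
Peterka \cite{Pet13} proved that, for every $\theta$, projective modules over $C(\St)$ have cancellation, and that $K_0\simeq\bZ^2$ is generated by the trivial module of rank one and the instanton module. The latter has rank $2$ and charge $\pm1$, depending on the orientation \cite{LS05,LS07}. Since $C^\infty(\St)$ is stable under holomorphic functional calculus, $\cE$ is determined up to unitary isomorphism by $(r,k)$.

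\medskip
Let $X$ generate the circle action $z\mapsto e^{\ii t}z$, and put
\[
R_t(z_1,z_2)=(e^{\ii t/2}z_1,e^{-\ii t/2}z_2),\qquad \kappa(z_1,z_2)=(\bar z_2,\bar z_1).
\]
The isometry $\kappa$ preserves orientation, reverses $X$ and commutes with $R_t$. Let $a^{(n)}$ be the part of $a$ on which $\cL_X=\ii n$. Then \eqref{prod} reads
\be\label{prod2}
a^{(n)}b^{(n')}=R_{\pi\theta n'}^*a^{(n)}\wedge R_{-\pi\theta n}^*b^{(n')}.
\ee
Fix integers $N\geq1$ and $s_1,\dots,s_q$. Let the generator of $\bZ_N$ act on $\Mat_q(\Omega(\St))$ by multiplying $a^{(n)}_{\mu\mu'}$ by $e^{2\pi\ii(n-s_\mu+s_{\mu'})/N}$, and let $\fM$ be the fixed algebra. Let $\bW$ be the trivial Hilbert bundle over $S^4$ with basis $e_{\mu,s}$, where $s\equiv s_\mu$ mod $N$, and with circle action $\cL_Xe_{\mu,s}=-\ii s\,e_{\mu,s}$. To $a\in\fM$ we associate the $\mathrm{End}\,\bW$-valued form
\be
\hat a_{\mu,s;\,\mu',s'}=R^*_{\pi\theta(s+s')}\,a_{\mu\mu'}^{(s-s')} .
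\ee
It is invariant under the circle. It is also \textbf{periodic}: adding $N$ to $s$ and $s'$ pulls the entry back by $R:=R_{2\pi N\theta}$. By \eqref{prod2}, $\widehat{ab}$ is the undeformed matrix product of $\hat a$ and $\hat b$. This gives the following.

\begin{lma}\label{matrix}
The map $a\mapsto\hat a$ identifies $\fM$ with the algebra of invariant periodic matrices of forms whose entries decrease rapidly, in $C^\infty$, away from the diagonal. It respects $\dd$, the Hodge star and adjoints, and $\int\tr a$ is the integral of the sum of the diagonal entries in one period. \hfill$\Box$
\end{lma}
From now on we omit the hat. Entrywise, $Ja=\overline{\kappa^*a}$ defines an antilinear isometric automorphism of $\fM$.

Let $v_1$ generate the dilations $z\mapsto e^{t/2}z$ and let $v_2$ generate $R_t$. These conformal Killing fields are orthogonal, have equal length, and are invariant under $\bT^2$ and $\kappa$. For a real combination $v$ of them, $\cL_v$ commutes with $*$ on two-forms. For an ordinary connection with curvature $F$, the Bianchi identity therefore gives
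\be\label{stress}
(\dd_A^*F,\iota_vF)\,\mathrm{vol}=\tfrac12\,\dd\,\tr\big(\iota_vF\wedge *F-F\wedge\iota_v{*F}\big),
\ee
with the pointwise inner product on the left. On $\St$ the same computation holds under the integral, since $\iota_v$ is a graded derivation of \eqref{prod}. Together with gauge invariance this yields, for every smooth connection and every skew-hermitian endomorphism $u$,
\be\label{noether}
\br{\dd_A^*F_A,\iota_vF_A}=0,\qquad \br{\dd_A^*F_A,\dd_Au}=0 .
\ee

\section{Monopole rings and associated modules}\label{sect:rings}
The orbits of $X$ are the fibres of $x=(2z_1\bar z_2,|z_1|^2-|z_2|^2)\in\bC\times\bR=\bR^3$. For $w\in\bC^*$, the fibre $C_w$ over $(w,0)$ will be called a \textbf{ring}. In suitable unitary coordinates $(z_1',z_2')$ it is $\{|z_1'|^2=|w|,\ z_2'=0\}$, and $\kappa$ is complex conjugation. Put $\phi=\arg z_1'$. The metric $|\dd z|^2/|z_1'|^2$ is the product of $\dd\phi^2$ and the hyperbolic metric on the half-space $\{(z_2',|z_1'|)\}$.

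Let $(\vr,\hat y)\in\bR_+\times S^2$ be hyperbolic polar coordinates around $(0,|w|^{1/2})$, with vertical third axis, and let $\Omega$ be the area form of $S^2$. We orient $S^4$ by $\dd\vr\wedge\Omega\wedge\dd\phi$, which does not depend on $w$. The field $X-\partial_\phi$ rotates $\hat y$ about the third axis. From $\cosh\vr=(|z|^2+|w|)/(2|w|^{1/2}|z_1'|)$ one finds
\[
\coth\vr=\frac{|x|+|w|}{|x-w|},\qquad \hat y_3=\frac{|x|-|w|}{|x-w|}.
\]
For a sign $\sigma$ consider the two-form
\be\label{f}
f=\tfrac12\big(\sigma\Omega-\dd\coth\vr\wedge\dd\phi\big)=-\tfrac12(1+\sigma*)\,\dd\big((\coth\vr-1)\,\dd\phi\big).
\ee
It is closed, $*f=\sigma f$ and $\kappa^*f=-f$. By the second expression it is smooth on all of $S^4\setminus C_w$. Its period on a sphere linking $C_w$ is $2\pi\sigma$. Moreover $\iota_Xf=\dd g$, where
\be\label{g}
g=\tfrac12(\coth\vr+\sigma\hat y_3)=\begin{cases}|x|/|x-w|,&\sigma=+,\\ |w|/|x-w|,&\sigma=-.\end{cases}
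\ee

Let $\tau$ be $\sigma$ times the contraction of $\hat y$ with the Pauli matrices. For real $M>1$, the hyperbolic monopole \cite{Ati87,Cha86} is the smooth $SU(2)$ connection
\be\label{B}
B=\tfrac12(1-K)\,\tau\dd\tau+\tfrac\ii2H\tau\,\dd\phi,\qquad K=\frac{M\sinh\vr}{\sinh M\vr},\quad H=M\coth M\vr-\coth\vr .
\ee
The equations $K'=-KH$ and $H'\sinh^2\vr=1-K^2$ say that $*F_B=\sigma F_B$. We have $0\leq H\leq M$. On a fixed tube $\vr<\delta$,
\be\label{FB}
|\nabla_B^jF_B|\leq C(\vr+1/M)^{-2-j}\quad(j=0,1),\qquad \int|F_B|^2=8\pi^2M+O(1).
\ee
The connection $B$ is invariant under $\overline{\kappa^*}$. It is also invariant under the circle, acting on $\bC^2$ by the spin rotation times $e^{\ii t/2}$. Replacing $(K,H)$ by $(0,M-\coth\vr)$ gives a singular connection $B^0$, which preserves the eigenlines of $\tau$ and has curvature $\ii f\tau$.

\begin{defn}
A \textbf{configuration} of period $r$ and twist $\zeta\in U(1)$ is a set $I$ with a free action of $\bZ$, generated by $T$ and having finitely many orbits. Each $i\in I$ has a level $\ell(i)\in\bZ$, a sign $\sigma_i$ and a position $w_i\in\bC^*$, with
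\[
\ell(Ti)=\ell(i)+r,\qquad \sigma_{Ti}=\sigma_i,\qquad w_{Ti}=\zeta w_i .
\]
We require that every level is occupied, that $w_i\neq w_{i'}$ if $i\neq i'$ and $|\ell(i)-\ell(i')|\leq1$, and that $|w_i|\neq|w_{i'}|$ if $\sigma_i\neq\sigma_{i'}$.
\end{defn}
Put $\varepsilon_{ji}=1$ if $j=\ell(i)+1$, $\varepsilon_{ji}=-1$ if $j=\ell(i)$, and $\varepsilon_{ji}=0$ otherwise. Then $\mathsf c_{ii'}=\sum_j\varepsilon_{ji}\varepsilon_{ji'}$ equals $2$ for equal levels, $-1$ for adjacent levels and $0$ otherwise. Define
\be\label{W}
\cW=\sum_{\{(i,i'):\ \sigma_i=+,\ \sigma_{i'}=-\}/\bZ}\ \frac{\mathsf c_{ii'}}{|1-w_i/w_{i'}|}.
\ee
For fixed $\zeta$ this is a function of the positions of a set $I_0$ of representatives of $I/\bZ$, invariant under their common multiplication by $\bC^*$. We write $\partial_{i1},\partial_{i2}$ for the derivatives in $\log|w_i|$ and $\arg w_i$. The configuration is \textbf{balanced} if it is a nondegenerate critical point of $\cW$ modulo $\bC^*$.

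\medskip
Fix a configuration. We let $N\to\infty$ along a sequence of integers, and choose integers $m_\ell=m_{\ell+r}$ depending on $N$, such that
\be\label{seq}
\zeta_N:=e^{-2\pi\ii N\theta}\to\zeta,\qquad m_0+\dots+m_{r-1}=N,\qquad m_\ell/N\to\nu_\ell>0 .
\ee
We use the twist $\zeta_N$, and let $(w_i)_{i\in I_0}$ vary in a small closed ball around the given positions. Fix a small $\delta$ and put $U_i=\{\vr_i<\delta\}$. Tubes of equal or adjacent levels are then disjoint. We may also fix smooth functions $\beta_\pm$ of $|z|$, constant near the poles, with $\beta_+^2+\beta_-^2=1$ and $\beta_\sigma=1$ on all tubes of sign $\sigma$. Positive constants $C,c$ and all error terms below are uniform in large $N$ and in the positions.

Choose integers $n_j$ with $n_{j+1}-n_j=m_j$. The complement of the finitely many rings with $\varepsilon_{ji}\neq0$ is simply connected, and its second homology is generated by linking spheres. It therefore carries a hermitian line bundle $L_j$ with a connection of curvature $\ii\sum_i\varepsilon_{ji}f_i$, unique up to isomorphism. We lift $X$ to $L_j$ by
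\be\label{h}
\cL_X=\nabla_X-\ii h_j,\qquad h_j=n_j-\sum_i\varepsilon_{ji}\,g_i .
\ee
The lift preserves the connection. It integrates to a circle action because $h_j(0)\in\bZ$. Since $\kappa^*f_i=-f_i$, the map $\kappa$ has an antiunitary lift $J$ preserving the connection, and $J^2=1$ as one sees over the pole $0$. We arrange that $L_{j+r}=R^*L_j$, with $h_{j+r}=R^*h_j+N$.

Let $i$ have level $\ell$. On $U_i$ the curvatures of $L_{\ell+1}$ and $L_\ell$ can be written as $\ii(\pm f_i+\dd\omega_0\pm\dd\omega_1)$. Here $\omega_0,\omega_1$ are smooth real one-forms, obtained by radial integration. They are invariant under $X$, odd under $\kappa$, and vanish on the ring. On $E_i=U_i\times\bC^2$ consider the singular connection
\[
A^0=B^0+\ii\,(M'\dd\phi+\omega_0+\omega_1\tau).
\]
The eigenlines $\tau=\pm1$ have the same curvatures as $L_{\ell+1}$ and $L_\ell$. Hence the functions $h$ describing their circle actions differ from \eqref{h} by constants. We choose the real numbers $M,M'$ so that they agree, which gives
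\[
M=m_\ell+O(1),\qquad M'=\tfrac12(n_\ell+n_{\ell+1})+O(1).
\]
An orbit generates the fundamental group of the punctured tube. So there $(E_i,A^0)$ is equivariantly isomorphic to $L_{\ell+1}\oplus L_\ell$, uniquely up to two constant phases. We choose the phases so that $J$ corresponds to $\overline{\kappa^*}$, and we do so periodically in $i$.

Let $\chi$ be a cut-off function with values in $[0,1]$, equal to $1$ on $[0,\delta/3]$ and supported in $[0,2\delta/3]$. On $E_i$ we put
\be\label{A}
A=A^0+\chi(\vr)(B-B^0)-\ii\chi(N\vr)\,\omega_1\tau .
\ee
This connection is smooth, and equals $A^0$ near $\partial U_i$. Let $V$ be $\bigoplus_{j\in\bZ}L_j$, with $L_{\ell(i)+1}\oplus L_{\ell(i)}$ replaced by $E_i$ over each $U_i$. It carries the block diagonal connection $A$ and the singular diagonal connection $A^0$.

\medskip
To obtain a module, give $E_i$ the weight function $\sin(\frac\pi2\chi(\vr_i))$, and give $L_j$ the product of the functions $\cos(\frac\pi2\chi(\vr_i))$ with $\varepsilon_{ji}\neq0$. Over the support of its weight function, embed each of these bundles isometrically in a trivial one, equivariantly for the circle and for $J$. For this, take finitely many $J$-fixed eigensections of $\cL_X$ which span the fibres, and use polar decomposition. We make these choices in one period and translate them.

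The weighted sum of the embeddings is an isometry $\mathsf u:V\to\bW$, for suitable $s_1,\dots,s_q$. The matrices $p=\mathsf u\mathsf u^*$ and $\omega=\mathsf u(\nabla_A\mathsf u^*)p$ are smooth, invariant, periodic, fixed by $J$ and supported in a band around the diagonal. By Lemma~\ref{matrix} they define a module $\cE$ over $C^\infty(\St)$ with a connection, again called $A$. For fixed $N$, all choices can be made smoothly in the positions and with the same $s_\mu$.

\begin{prop}\label{charge}
Let $b_\ell^\pm$ be the number of rings of level $\ell$ and sign $\pm$. Then $\cE$ has rank $r$ and charge
\[
k=\sum_{\ell=0}^{r-1}\Big(m_\ell(b_\ell^+-b_\ell^-)-\tfrac12(b^+_\ell-b^+_{\ell-1})^2+\tfrac12(b^-_\ell-b^-_{\ell-1})^2\Big).
\]
\end{prop}
\begin{proof}
The fibre of $V$ over $0$ has $r$ lines in each period, which gives the rank. Now repeat the construction using only the rings with $0\leq\ell(i)<nr$ and the lines $L_0,\dots,L_{nr}$. The result is an ordinary equivariant bundle over $S^4$. Its curvature agrees with that of $V$ except in the blocks at the two ends, so its charge is $nk+O(1)$ as $n\to\infty$ with $N$ fixed.

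By the localization formula \cite{AB84}, this charge is $\frac12\sum_j(h_j(0)^2-h_j(\infty)^2)$. The sign is fixed by the case of one self-dual ring, whose charge is $M+O(1)$ by \eqref{FB}. By \eqref{g},
\be\label{poles}
h_j(0)=n_j+b_j^--b_{j-1}^-,\qquad h_j(\infty)=n_j+b_j^+-b_{j-1}^+ .
\ee
Sum by parts, divide by $n$ and let $n\to\infty$.
\end{proof}

Outside the blocks $E_i$, the connection $A$ is abelian, has bounded curvature and solves the Yang-Mills equation. Inside them we have the following, where $\mathring A$ denotes the traceless part of $A$.

\begin{lma}\label{error}
On $E_i$,
\begin{gather}
|A-A^0|\leq C\vr^{-1}e^{-cN\vr},\qquad |\mathring A-B|\leq C\vr,\qquad |F_A-F_B|\leq C,\label{est1}\\
|\dd_A^*F_A|\leq CNe^{-cN\vr}.\label{est2}
\end{gather}
For $i\in I_0$ and $\alpha=1,2$, and with $\cW$ formed with the twist $\zeta_N$, this block satisfies
\be\label{force}
\int_{U_i}(\dd_A^*F_A,\iota_{v_\alpha}F_A)=8\pi^2\,\partial_{i\alpha}\cW .
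\ee
\end{lma}
\begin{proof}
The central part of $A$ has bounded curvature $\ii\,\dd\omega_0$ and solves Maxwell's equation. Put $\eta=B-B^0$ and $b=\ii(1-\chi(N\vr))\omega_1\tau$, so that $\mathring A=B^0+b+\chi(\vr)\eta$. By \eqref{B}, for $j\leq2$,
\[
|\nabla_{B^0}^j\eta|\leq C\vr^{-1-j}e^{-cN\vr},\qquad |\nabla_B^jb|\leq C\vr^{1-j},
\]
and $b=0$ for $\vr\leq\delta/3N$. This gives \eqref{est1}. As $B$ is Yang-Mills, it also gives \eqref{est2} for $\vr\leq\delta/N$.

For $\delta/N\leq\vr\leq\delta/3$, the connections $B^0$, $B^0+b$ and $B^0+\eta$ are all Yang-Mills. Only the mixed terms $b\nabla\eta$, $\eta\nabla b$, $bb\eta$ and $b\eta\eta$ remain, and they are bounded by $C\vr^{-1}e^{-cN\vr}$. For $\vr\geq\delta/3$ the error is exponentially small in $N$. This proves \eqref{est2}.

By \eqref{stress}, the integral in \eqref{force} is a sum of boundary terms for $L_{\ell+1}$ and $L_\ell$. Write the curvature of one of these lines $L_j$ as $\ii(f'+f'')$, with $*f'=\sigma_if'$ and $*f''=-\sigma_if''$. Since $f'\wedge f''=0$, the right side of \eqref{stress} is the differential of $-2\sigma_i\,\iota_vf''\wedge f'$. This three-form is closed on the punctured tube, so we may shrink the tube. The form $f''$ is smooth across the ring, and on the boundary $f'=\frac12\varepsilon_{ji}\sigma_i\Omega+O(1)$. The boundary term is thus
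\[
-4\pi\varepsilon_{ji}\oint_{C_{w_i}}\iota_vf''=8\pi^2\sum_{\sigma_{i'}\neq\sigma_i}\varepsilon_{ji}\varepsilon_{ji'}\,(vg_{i'})(w_i).
\]
Now sum over $j$. For either sign of $i$, formula \eqref{g} shows that $\mathsf c_{ii'}g_{i'}(w_i)$ is the term of \eqref{W} belonging to the pair $i,i'$.
\end{proof}

\section{The linearized operator}\label{sect:linear}
Let $a$ be a form or tensor field with coefficients in $p\fM p$. Almost everywhere it has entries $a_{jl}\in\mathrm{Hom}(L_l,L_j)$. By periodicity and Lemma~\ref{matrix},
\[
\|a\|_2^2={\sum}'\,\|a_{jl}\|_2^2,
\]
where $\sum'$ runs over pairs $(j,l)$ modulo $(r,r)$. One may thus sum over one period of rows or one period of columns. In particular, a periodic operator of pointwise norm at most $C$ acts on either side with norm at most $C$.

Let $a^\perp$ be the off-diagonal part of $a$. Let $P_i$ be the projection onto $E_i$ over $U_i$, which is parallel for $A$. We use the norm
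\[
\|a\|^2=\|\nabla_Aa\|_2^2+\|a\|_2^2 .
\]

Write $\nabla_X=\cL_X+\ii\Phi$ on $V$. By \eqref{B}, \eqref{h} and \eqref{A}, we have $\Phi=\mathrm{diag}(\Phi_j)+O(1)$, where
\[
\Phi_j=\tfrac12(n_{\ell(i)}+n_{\ell(i)+1})+\tfrac12\varepsilon_{ji}H\quad\text{on }U_i\text{ if }\varepsilon_{ji}\neq0,
\]
and $\Phi_j=n_j$ elsewhere. Since $\max(0,M-\coth\vr)\leq H\leq M$, we get
\be\label{gap}
\Phi_l-\Phi_j\geq cN(l-j)\qquad(l>j),
\ee
except when $l=j+1$ and $\vr_i\leq C/N$ for a ring $i$ of level $j$.

\begin{lma}\label{sobolev}
For tensor fields $a,b$ of fixed types with coefficients in $p\fM p$,
\begin{gather}
\|P_ia/\vr_i\|_{L^2(U_i)}+\|aP_i/\vr_i\|_{L^2(U_i)}+\|\nabla_{A^0}a\|_2+\big\|a/|X|\big\|_2\leq C\|a\|,\label{hardy}\\
{\sum}'\,N^2(j-l)^2\,\big\|a_{jl}/|X|\big\|_2^2\leq C\|a\|^2,\label{mass}\\
\|ab\|_2\leq C\|a\|\,\|b\| .\label{mult}
\end{gather}
\end{lma}
\begin{proof}
The first two terms of \eqref{hardy} are bounded by Kato's inequality and Hardy's inequality in codimension three, applied to $|P_ia|$ and $|aP_i|$. The bound on the third follows from these and \eqref{est1}. Circles are removable for $H^1$, so each $|a_{jl}|$ lies in $H^1(S^4)$. Hardy's inequality at the two poles bounds the fourth term.

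Circle invariance gives $\nabla_Xa=\ii[\Phi,a]$, up to a bounded term coming from $\nabla X$. Divide by $|X|$ and use \eqref{gap} and \eqref{hardy}. In the exceptional regions $N\leq C/\vr_i$, and \eqref{hardy} applies directly. This proves \eqref{mass}.

Dividing the metric by $|X|^2$ turns the complement of the poles into $\bR\times S^3$. The invariant function $U=|X||a_{jl}|$ descends to $\bR\times S^2$, where $\|U\|_4\leq C\|U\|_{H^1}^{3/4}\|U\|_2^{1/4}$. The $L^4$ norm of $U$ on the cylinder is that of $a_{jl}$ on the sphere. By \eqref{hardy} and \eqref{mass}, there are therefore numbers $x_n$ with
\[
\|a_{j,j+n}\|_4\leq(1+|n|)^{-1/4}x_n\quad\text{for all }j,\qquad \sum x_n^2\leq C\|a\|^2 .
\]
Let $y_n$ be the corresponding numbers for $b$. By H\"older's inequality, $\|(ab)_{j,j+n}\|_2$ is bounded by the convolution of $(1+|n|)^{-1/4}x_n$ and $(1+|n|)^{-1/4}y_n$. The $\ell^2$ norm of this convolution is at most $C\|x\|_{\ell^2}\|y\|_{\ell^2}$, because $H^{1/4}(S^1)\subset L^4(S^1)$.
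\end{proof}

Let $\cH$ be the completion in $\|\cdot\|$ of the skew-hermitian one-forms in $p\fM p$ which are fixed by $J$. The gauge-fixed Hessian of the action is
\[
Q(a,b)=\br{\dd_Aa,\dd_Ab}+\br{\dd_A^*a,\dd_A^*b}+\br{F_A,ab+ba}.
\]
Put $D_\sigma=(\sqrt2\,\dd_A^{-\sigma},\dd_A^*)$, where the superscript denotes the part on which $*=-\sigma$. The Weitzenb\"ock formula, and the vanishing of the second variation of the charge, give
\begin{align}
Q(a,a)&=\|\nabla_Aa\|_2^2+3\|a\|_2^2+4\br{F_A,aa},\label{Q1}\\
Q(a,b)&=\br{D_\sigma a,D_\sigma b}+2\br{F_A^{-\sigma},ab+ba}.\label{Q2}
\end{align}
The functions $\beta_\pm$ are central. Localizing \eqref{Q1} with them and then using \eqref{Q2}, we obtain
\be\label{Q3}
Q(a,a)=\sum_\sigma\Big(\|D_\sigma(\beta_\sigma a)\|_2^2+4\br{\beta_\sigma^2F_A^{-\sigma},aa}-\big\||\dd\beta_\sigma|\,a\big\|_2^2\Big).
\ee
By \eqref{est1}, $\beta_\sigma F_A^{-\sigma}$ is uniformly bounded.

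The motions of the rings give an approximate kernel. For $i\in I_0$ and $\alpha=1,2$, define on $E_i$
\[
Z_{i\alpha}=\chi(\vr)\,\iota_{v_\alpha}F_B,\qquad Y_{i\alpha}=\chi(N\vr)\,\iota_{v_\alpha}F_B ,
\]
and extend them periodically to elements of $\cH$. As $F_B$ is (anti-)self-dual,
\be\label{iota}
(\iota_vF_B,\iota_{v'}F_B)=\tfrac12|F_B|^2\,(v,v').
\ee
Hence the matrix $\br{Y_{i\alpha},Z_{i'\alpha'}}$ is diagonal and positive. The $Z_{i\alpha}$ therefore span a complement of
\[
\cH_0=\{a\in\cH:\ \br{a,Y_{i\alpha}}=0\text{ for all }i,\alpha\}.
\]

We need one result on Euclidean monopoles \cite{Tau83}, \cite[Ch.~3]{AH88}. Regard the $SU(2)$ monopole of charge one as a connection on $\bR^3\times\bR$, independent of the last coordinate and with $*F=\sigma F$. Then the solutions of $D_\sigma\psi=0$ which are independent of that coordinate and lie in $L^2(\bR^3)$ form a space of real dimension four. It thus consists of the forms $\iota_vF$ with $v\in\bR^4$.

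\begin{prop}\label{coercive}
For large $N$ we have $Q(a,a)\geq c\|a\|^2$ for all $a\in\cH_0$.
\end{prop}
\begin{proof}
Otherwise there is a sequence $N\to\infty$, with convergent positions, and smooth $a\in\cH_0$ with $\|a\|=1$ and $\limsup Q(a,a)\leq0$. We pass to subsequences freely. It suffices to show that $\|a\|_2\to0$ and $\br{F_A,aa}\to0$, since this contradicts \eqref{Q1}.

\emph{The diagonal entries.} By \eqref{mass}, $\|a^\perp\|_2\leq C/N$. By \eqref{hardy}, the one-forms $a_{jj}$ are bounded in $H^1(S^4)$. They converge to forms $\alpha_j$, weakly in $H^1$ and strongly in $L^2$. A diagonal one-form has square zero, so the curvature terms in \eqref{Q3} tend to zero.

By \eqref{est1} and \eqref{hardy}, the diagonal entries of $[A-A^0,a]$ tend to zero in $L^1$. So the diagonal entries of $D_\sigma(\beta_\sigma a)$ converge weakly to $D_\sigma(\beta_\sigma\alpha_j)$, formed with the trivial connection. Lower semicontinuity, and \eqref{Q3} for the trivial connection, give
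\[
\sum_{j=0}^{r-1}\big(\|\dd\alpha_j\|_2^2+\|\dd^*\alpha_j\|_2^2\big)\leq0 .
\]
Thus $\alpha_j=0$, as $S^4$ has no harmonic one-forms. Returning to \eqref{Q3}, we get
\be\label{small}
\|a\|_2\to0,\qquad \|D_\sigma(\beta_\sigma a)\|_2\to0 .
\ee
Fix a ring $i$, of level $\ell$ and sign $\sigma$. Let $\mathring a$ be the traceless part of $P_iaP_i$, and put $a'=P_ia(1-P_i)$. The curvature is block diagonal, and bounded away from the centres of the blocks $E_i$. By \eqref{FB} it remains to prove that
\be\label{goal}
\int_{\vr<\delta/3}(\vr+1/N)^{-2}\big(|a'|^2+|\mathring a\wedge\mathring a|\big)\to0 .
\ee

\emph{The entries leaving a block.} Let $P$ project onto the lines $L_j$ with $j>\ell+1$, or onto those with $j<\ell$. It is parallel over $U_i$, because $U_i$ meets no tube of adjacent level. Put $b=\chi(\vr)P_iaP$. By \eqref{gap}, the differences $\Phi_j-\Phi_l$ have a single sign on the entries of $b$, and size at least $cN$. So, for the hermitian $L^2$ product,
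\[
|\mathrm{Im}\,(b,\nabla_Xb)_{L^2}|\geq cN\|b\|_2^2 .
\]
The symbol $\mathsf s$ of $D_\sigma$ is real and satisfies $\mathsf s(\xi)^*\mathsf s(\xi)=|\xi|^2$. Hence $\mathsf s(X)^*D_\sigma-\nabla_X$ has real skew-symmetric leading coefficients, and is formally self-adjoint up to a bounded term. The left side above is therefore at most $C(\|D_\sigma b\|_2+\|b\|_2)\|b\|_2$. By \eqref{small}, $N\|b\|_2\to0$. This settles the term $|a'|^2$ in \eqref{goal}.

\emph{The block itself.} Restrict $\mathring a$ to $\phi=0$ and use $y=N\vr\hat y\in\bR^3$ as coordinate. Let $\psi_N$ be $N^{-1/2}\mathring a$, with its four components taken in an orthonormal frame. By \eqref{hardy} and \eqref{mass}, the forms $\nabla\psi_N$, $\psi_N/|y|$ and $\psi_N^\perp$ are bounded in $L^2$. The rescaled connections converge smoothly on compact sets to the Euclidean monopole of charge one with $H=\nu_\ell\coth\nu_\ell|y|-1/|y|$. So $\psi_N\to\psi$, weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. Since $|X-\partial_\phi|\leq C\vr$, circle invariance shows that $N^{-1}\nabla_\phi$ acts in the limit by $\frac\ii2H[\tau,\cdot\,]$. Thus $D_\sigma\psi=0$ by \eqref{small}.

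We claim that $\psi\in L^2(\bR^3)$. This is known for $\psi^\perp$. Let $\psi^0$ be $\tr(\tau\psi)$, cut off near the origin. As $\nabla\tau$ decays exponentially, the constant coefficient operator $D_\sigma$ maps $\psi^0$ to some $\varphi\in L^1\cap L^2$. Since $\psi^0/|y|\in L^2$ excludes a polynomial part, the Fourier transforms satisfy $|\hat\psi^0(\xi)|\leq C|\hat\varphi(\xi)|/|\xi|$. The right side is square integrable in three dimensions, which proves the claim.

It follows that $\psi=\iota_vF$ for some $v\in\bR^4$. Invariance under $J$ forces $v$ to be fixed by $\kappa$, so $v$ lies in the span of $v_1,v_2$. The conditions $\br{a,Y_{i\alpha}}=0$ pass to the limit, and \eqref{iota} gives $v=0$. Hence, for each fixed $L$, the integral of $N^2|\mathring a|^2$ over $\vr\leq L/N$ tends to zero.

On $\vr\geq L/N$ we use $|\mathring a\wedge\mathring a|\leq C|\mathring a||\mathring a^\perp|$. The contribution of this region to \eqref{goal} is at most
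\[
C\,\frac NL\,\|\mathring a/\vr\|_2\,\|a^\perp\|_2\leq \frac CL .
\]
As $L$ is arbitrary, \eqref{goal} follows.
\end{proof}

\section{The non-self-dual connections}\label{sect:sol}
We now correct $A$ to an exact solution. The symmetries $v_1,v_2$ remove two of the position parameters, and we replace them by two parameters in the equation.

\begin{prop}\label{glue}
Suppose that the configuration is balanced and that \eqref{seq} holds. For large $N$ there are positions, and a smooth $a\in\cH$ with $\|a\|\leq C/N$, such that $A+a$ is Yang-Mills. Moreover
\be\label{energy}
\|F^\sigma_{A+a}\|_2^2=8\pi^2\sum_{i\in I_0,\ \sigma_i=\sigma}m_{\ell(i)}+O(1).
\ee
\end{prop}
\begin{proof}
For $\xi\in\bR^2$ with $|\xi|\leq1$, put $v=\xi_1v_1+\xi_2v_2$ and
\be\label{Psi}
\Psi(a)=\dd_{A+a}^*F_{A+a}+\dd_{A+a}\dd_A^*a-N^{-1}\iota_vF_{A+a}.
\ee
A weak solution of $\Psi(a)=0$ is smooth by App.~\ref{app:reg}. By \eqref{noether}, the first term of \eqref{Psi} is then orthogonal to the other two, and so it vanishes. It thus suffices to solve $\Psi(a)=0$. Since $\Psi$ respects the conditions defining $\cH$, we may do so in the dual space $\cH^*$.

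Write $\br{\Psi(a),b}=\br{\Psi(0),b}+Q(a,b)+\br{\cN(a),b}$. On each block $E_i$ we have $\|\vr\,\dd_A^*F_A\|_2\leq CN^{-3/2}$ and $\|\vr F_A\|_2\leq C$. So \eqref{hardy} gives $\|\Psi(0)\|_{\cH^*}\leq C/N$. The remainder $\cN(a)$ consists of terms $a\nabla_Aa$ and $aaa$, and of $-N^{-1}\iota_v(\dd_Aa+aa)$. By \eqref{mult} and the trace property, on the unit ball of $\cH$,
\[
\|\cN(a)-\cN(a')\|_{\cH^*}\leq C\big(N^{-1}+\|a\|+\|a'\|\big)\|a-a'\| .
\]
Proposition~\ref{coercive} and the contraction principle give a unique small $a\in\cH_0$ such that $\Psi(a)$ vanishes on $\cH_0$. It satisfies $\|a\|\leq C/N$ and $\|\cN(a)\|_{\cH^*}\leq C/N^2$. For fixed $N$, the spaces $\cH_0$ are the ranges of a norm-continuous family of projections in a fixed Sobolev space. Hence $a$ depends continuously on the positions and on $\xi$.

It remains to solve the finitely many equations $\Xi_{i\alpha}:=\br{\Psi(a),Z_{i\alpha}}=0$. Let $\sigma=\sigma_i$. We have $\dd_B^{-\sigma}\iota_{v_\alpha}F_B=0$, because $v_\alpha$ is conformal. We also have $|\dd_B^*\iota_{v_\alpha}F_B|\leq C|F_B|$, because $B$ is Yang-Mills. With \eqref{FB} and \eqref{est1} this gives
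\[
\|Z_{i\alpha}\|\leq CN^{3/2},\qquad \|Z_{i\alpha}\|_2+\|D_\sigma Z_{i\alpha}\|_2\leq CN^{1/2}.
\]
So $\br{\cN(a),Z_{i\alpha}}$ is $O(N^{-1/2})$, and by \eqref{Q2} the same holds for $Q(a,Z_{i\alpha})$. Lemma~\ref{error} gives
\[
\br{\dd_A^*F_A,Z_{i\alpha}}=8\pi^2\partial_{i\alpha}\cW+O(N^{-2}).
\]
Finally, by \eqref{FB} and \eqref{iota}, $N^{-1}\br{\iota_vF_A,Z_{i\alpha}}$ tends to $\lambda_i\xi_\alpha$. Here $\lambda_i>0$ is the value of $4\pi^2\nu_{\ell(i)}|v_1|^2$ on the ring. Therefore, uniformly in the parameters,
\be\label{limit}
\Xi_{i\alpha}\longrightarrow 8\pi^2\partial_{i\alpha}\cW-\lambda_i\xi_\alpha ,
\ee
where $\cW$ is now formed with the twist $\zeta$.

Freeze one of the positions. The limit \eqref{limit} is then a map between spaces of equal dimension, which vanishes at the balanced configuration with $\xi=0$. Its derivative there is injective. Indeed $\sum_i\partial_{i\alpha}\cW=0$ identically, so summing over $i$ shows that a null vector has no $\xi$-component. Its other components vanish by nondegeneracy. By the Brouwer degree, $\Xi$ has a zero for all large $N$.

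Formula \eqref{energy} follows from \eqref{FB}, \eqref{est1} and $\|F_{A+a}-F_A\|_2\leq C/N$.
\end{proof}

\begin{prop}\label{irred}
Suppose in addition that, for large $N$, the sequences $h_{j+1}(0)-h_j(0)$ and $h_{j+1}(\infty)-h_j(\infty)$ have no common period smaller than $r$. Then $A+a$ is irreducible for large $N$.
\end{prop}
\begin{proof}
If $u$ is a parallel endomorphism of $\cE$, the $\bT^2$-average of $\tr u^*u$ is constant. Evaluation at either pole therefore embeds the parallel endomorphisms as a $*$-subalgebra of $\Mat_r(\bC)$. The group $\bZ_N$ acts on this algebra. We first show that its fixed elements are scalars.

If not, there are parallel projections $\Pi\in p\fM p$ of rank strictly between $0$ and $r$, along a sequence $N\to\infty$. Their $L^2$ distance from the scalars is bounded below. Since $\Pi$ is parallel for $A+a$,
\[
\|\nabla_A\Pi\|_2+\|[F_A,\Pi]\|_2\leq C/N .
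\]
As in the proof of Proposition~\ref{coercive}, $\Pi^\perp\to0$ in $L^2$, and along a subsequence the entries $\Pi_{jj}$ converge in $L^2$ to constants $\pi_j$.

Take a ring $i$ of level $\ell$. Let $\rho$ be the pointwise norm of the traceless part of $P_i\Pi P_i$, and let $\bar\rho$ be its mean over $U_i$. The inequalities of Kato, Poincar\'e and Hardy give $\|(\rho-\bar\rho)/\vr\|_{L^2(U_i)}\leq C/N$. On the core $\vr\leq c/N$ the components of $F_B$ span $su(2)$, and \eqref{B} and \eqref{est1} give $|[F_A,P_i\Pi P_i]|\geq cN^2\rho$. So, in $L^2$ of the core, $\rho=O(N^{-3})$ and $\rho-\bar\rho=O(N^{-2})$. The core has volume of order $N^{-3}$, whence $\bar\rho=O(N^{-1/2})$. Thus $\rho\to0$ in $L^2(U_i)$, and $\pi_\ell=\pi_{\ell+1}$. Every level is occupied, so $\Pi$ approaches a scalar. This is a contradiction.

Now let $u\neq0$ be parallel and transform by a character $n$ of $\bZ_N$, with $0<n<N$. Then $u^*u$ is fixed, so $u$ is a multiple of a unitary. The weights of $\bZ_N$ on the fibre at a pole $o$ are the $h_j(o)$ mod $N$. Hence the set $\{h_j(o)\}_{j\in\bZ}$ is invariant under translation by $n$. The sequence $h_j(o)$ is strictly increasing, so $h_{j+r'}(o)=h_j(o)+n$ for some $r'$. Comparing with $h_{j+r}(o)=h_j(o)+N$ gives $r'=rn/N<r$, at both poles. This contradicts the hypothesis.
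\end{proof}

In App.~\ref{app:balance} we find balanced configurations of every period $r$. Their representatives are $i=0,\dots,r-1$ for even $r$, and $i=0,\dots,r$ for odd $r$, with
\be\label{pattern}
\ell(i)=i,\qquad \sigma_i=(-1)^i .
\ee
They exist for every twist $e^{\ii\vartheta}$ with $0<\vartheta<\vartheta_r$, where $\vartheta_r>0$, and $\vartheta_r=\pi$ if $r=1$ or $r$ is even. We arrive at the main result.

\begin{thm}\label{main}
Let $\cE$ be a finitely generated projective module over $C^\infty(\St)$, of rank $r$ and charge $k$. Assume that $r\geq2$, or that $\cE$ is free of rank one. If $\theta$ is irrational, then $\cE$ carries a sequence of smooth irreducible Yang-Mills connections with
\[
\|F^+\|_2\to\infty\qquad\text{and}\qquad\|F^-\|_2\to\infty .
\]
The same holds for rational $\theta$ whose denominator exceeds a bound depending only on $r$. For $r=1$ it suffices that $2\theta\notin\bZ$, and for even $r$ that $4\theta\notin\bZ$.
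\end{thm}
\begin{proof}
For the pattern \eqref{pattern} the quadratic terms in Proposition~\ref{charge} cancel. The charge is
\[
\sum_{\ell=0}^{r-1}(-1)^\ell m_\ell\quad(r\text{ even}),\qquad\qquad\sum_{\ell=1}^{r-1}(-1)^\ell m_\ell\quad(r\text{ odd}),
\]
which is zero for $r=1$. Take $(\nu_\ell)$ of sum one, proportional to $(2,1,\dots,1)$ for odd $r$, to $(1,1)$ for $r=2$, and to $(3,2,1,2,2,\dots,2)$ for even $r\geq4$. Let $N$ be large, with $N\equiv k$ mod $2$ if $r$ is even. Then there are integers $m_\ell=\nu_\ell N+O(1)$ with sum $N$ for which the charge is $k$.

For these $N$, the limit points of $\zeta_N$ fill a coset of the closed subgroup of $U(1)$ generated by $e^{2\pi\ii\theta}$ if $r$ is odd, or by $e^{4\pi\ii\theta}$ if $r$ is even. Under the stated conditions on $\theta$ this coset meets the arc $0<\vartheta<\vartheta_r$. So \eqref{seq} holds along a subsequence, for a balanced configuration.

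Proposition~\ref{glue} gives Yang-Mills connections on modules of rank $r$ and charge $k$. These modules are isomorphic to $\cE$ by Sect.~\ref{sect:ym}. Rings of both signs occur, so both parts of the curvature are unbounded by \eqref{energy}.

It remains to check the hypothesis of Proposition~\ref{irred}. It is empty for $r=1$. For $r\geq3$ it holds because $\nu_0$ is strictly larger than the other $\nu_\ell$. For $r=2$, by \eqref{poles}, the two sequences are $(m_0+2,m_1-2)$ and $(m_0-2,m_1+2)$, and they cannot both be constant.
\end{proof}

On the trivial module of rank one these solutions have action $16\pi^2N+O(1)$. On the instanton module they have action $8\pi^2N+O(1)$. In rank one, Proposition~\ref{charge} makes the charge a multiple of $N$, which is why a fixed non-zero charge is not reached.

\appendix
\section{Balanced configurations}\label{app:balance}
We find nondegenerate critical points of \eqref{W} for the pattern \eqref{pattern}, with $\zeta=e^{\ii\vartheta}$ and $0<\vartheta<\pi$.

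\medskip\noindent\emph{Period one.}
Each level has one ring of each sign. Let $w$ be the position of the self-dual ring divided by that of the anti-self-dual one. Then
\[
\cW=\frac2{|w-1|}-\frac1{|w-\zeta|}-\frac1{|w-\bar\zeta|}.
\]
For $w=-u$ with $u>0$, put $d_0=1+u$ and $d_1=|u+\zeta|<d_0$. Then $\cW=2/d_0-2/d_1$ is negative, and tends to zero as $u\to0$ and as $u\to\infty$. So it has a minimum on this ray, which is a critical point by the symmetry $w\mapsto\bar w$. At the minimum, $e:=(u+\cos\vartheta)/d_1$ equals $d_1^2/d_0^2\in(0,1)$. Therefore
\[
\partial_u^2\cW=2d_1^{-3}\big(1+2e^{3/2}-3e^2\big)>0 .
\]
The same formula defines $\cW$ as a harmonic function on $\bR^3$ minus three points. Its second derivative normal to the plane is $2d_1^{-3}-2d_0^{-3}>0$. Its second derivative in $\mathrm{Im}\,w$ is thus negative, and the mixed derivative vanishes by symmetry. The critical point is nondegenerate.

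The identity $\cW(-1/u)=u\,\cW(-u)$ shows that $u=1$ is not critical, so rings of opposite signs have different $|w_i|$. Rings of the same sign on adjacent levels are distinct because $\zeta\neq1$.

\medskip
For $r\geq2$, write $w_i=e^{t_i+\ii\psi_i}$, and let the ring $T0$ follow the last representative. Put
\[
s_i=(-1)^i(t_i-t_{i+1}),\qquad \gamma_i=\psi_{i+1}-\psi_i,\qquad \varphi(s,\gamma)=|1-e^{s+\ii\gamma}|^{-1}.
\]
Modulo $\bC^*$, the configurations are locally parametrized by the $(s_i,\gamma_i)$, subject to
\be\label{constr}
\sum(-1)^is_i=0,\qquad\sum\gamma_i=\vartheta .
\ee
Note that $\varphi_s=-e^s(e^s-\cos\gamma)\varphi^3$.

\medskip\noindent\emph{Even period.}
Here $\cW=-\sum_{i=0}^{r-1}\varphi(s_i,\gamma_i)$. Take $\gamma_i=\gamma=\vartheta/r$ and $e^{s_i}=\cos\gamma\in(0,1)$. This is a critical point subject to \eqref{constr}, and there
\[
\varphi_{ss}=-\frac{\cos^2\gamma}{\sin^3\gamma},\qquad \varphi_{\gamma\gamma}=\frac{2\cos^2\gamma}{\sin^3\gamma}.
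\]
The Hessian of $\cW$ is positive definite on the variations of the $s_i$, and negative definite on those of the $\gamma_i$. Hence it is nondegenerate. The moduli $|w_i|$ take one value for each sign, with ratio $\cos\gamma\neq1$, and rings on adjacent levels have opposite signs.

\medskip\noindent\emph{Odd period $r\geq3$.}
The rings $r$ and $T0$ share a level. So $\cW=\sum_{i=0}^rc_i\,\varphi(s_i,\gamma_i)$, with $c_i=-1$ for $i<r$ and $c_r=2$. Put $(s_i,\gamma_i)=\vartheta(\hat s_i,\hat\gamma_i)$. Then $\vartheta\cW$ extends smoothly to $\vartheta=0$, where it equals $\sum c_i(\hat s_i^2+\hat\gamma_i^2)^{-1/2}$. Subject to \eqref{constr}, this function is critical at
\[
\hat s_i=0,\qquad \hat\gamma_0=\dots=\hat\gamma_{r-1}=\frac1{r-\sqrt2},\qquad \hat\gamma_r=-\sqrt2\,\hat\gamma_0 .
\]
Its Hessian there is $\sum c_i|\hat\gamma_i|^{-3}(2\,\dd\hat\gamma_i^2-\dd\hat s_i^2)$. This is nondegenerate on the two hyperplanes given by \eqref{constr}, because $\sum|\hat\gamma_i|^3/c_i=(\sqrt2-r)\hat\gamma_0^3\neq0$. By the implicit function theorem, $\cW$ has a nondegenerate critical point for all small $\vartheta>0$, with $s_i=O(\vartheta^2)$.

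We check the conditions on the positions. Rings of equal sign on adjacent levels differ in angle by $\gamma_{r-1}+\gamma_r$ or by $\gamma_r+\gamma_0$. Both equal $(1-\sqrt2)\gamma_0+O(\vartheta^2)\neq0$. At the critical point $(-1)^ic_i\varphi_s(s_i,\gamma_i)$ is independent of $i$. So for some number $\Lambda$, up to errors $O(\vartheta^3)$,
\[
s_i=\gamma_0^2\big(-\tfrac12+(-1)^i\Lambda\big)\quad(i<r),\qquad s_r=\gamma_0^2\big(-1+\sqrt2\,\Lambda\big).
\]
By \eqref{constr} we may take $\Lambda=-1/(2r-2\sqrt2)$. For even $i$ and odd $i'$ in $\{0,\dots,r\}$ we get
\[
t_{i'}-t_i=\gamma_0^2\big(\tfrac12-(i'-i)\Lambda\big)+O(\vartheta^3).
\]
This is non-zero for small $\vartheta$, since $\Lambda$ is irrational.

\section{Regularity}\label{app:reg}
Fix $N$, and let $a\in\cH$ solve $\Psi(a)=0$ weakly. We regard $a$ as a $q\times q$ matrix of one-forms and write $|\cdot|_s$ for the ordinary $H^s$ norm. The norms $\|\cdot\|$ and $|\cdot|_1$ are equivalent on $\cH$.

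The proof of \eqref{mult} also applies to the trivial connection on $\bW$, with $N=q=1$ and no rings. It gives $|bb'|_0\leq C|b|_1|b'|_1$ for arbitrary tensor fields on $\St$.

Let $\Delta=\nabla^*\nabla+1$, formed with the Levi-Civita connection. Since $a=pap$, the difference $\Delta a-p(\Delta a)p$ is of first order in $a$. The equation thus takes the form $\Delta a=\cN_0(a)+\cN_1(a)$. Here $\cN_0$ collects the terms of types $a\nabla a$ and $aaa$, and $\cN_1$ those of types $1$, $a$, $\nabla a$ and $aa$. Factors may occur in any order and smooth coefficients may be inserted. The product estimate, the Leibniz rule and interpolation give, for $|b|_1\leq1$ and integers $s\geq1$,
\be\label{tame}
|\cN_0(b)|_{s-1}\leq C_s\,|b|_1\,|b|_{s+1}.
\ee
They also show that $bb\in H^{s-1}$ if $b\in H^s$. By duality, $\cN_0:H^1\to H^{-1}$ has Lipschitz constant $O(\epsilon)$ on the ball of radius $\epsilon$.

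Suppose that $a\in H^s$ for some $s\geq1$. Write $a=a'+b$, with $a'$ smooth and $|b|_1\leq\epsilon$. Then $G:=\Delta b-\cN_0(b)$ is a sum of terms of types $1$, $b$, $\nabla b$ and $bb$, so it lies in $H^{s-1}$. By its definition $|G|_{-1}\leq C\epsilon$, with $C$ independent of $a'$. For small $\epsilon$, the iteration
\[
b_0=0,\qquad b_{n+1}=\Delta^{-1}\big(G+\cN_0(b_n)\big)
\]
stays in an $H^1$ ball of radius $C\epsilon$, and converges there to the unique fixed point, which is $b$. By \eqref{tame},
\[
|b_{n+1}|_{s+1}\leq C_s|G|_{s-1}+C_s\,\epsilon\,|b_n|_{s+1}.
\]
If $\epsilon$ is small in terms of $s$, the $b_n$ are bounded in $H^{s+1}$. Hence $a\in H^{s+1}$, and by induction $a$ is smooth.

\end{document}
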